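\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\stp}{\mathrm{P}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{The cyclic diagonal and topological realization\\ at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The mod $p$ cohomology of a topological space is an unstable module over
the Steenrod algebra $\Ap$, but not every unstable module arises in this
way. Kuhn conjectured in \cite{Kuhn95} that the cohomology of a space is
finite-dimensional as soon as it is finitely generated over $\Ap$. He
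proved this under a hypothesis on the Bockstein, and he reduced the general
case to questions about finite modules in which Steenrod operations bridge
long gaps.

Schwartz \cite{Schwartz} excluded such modules for $p=2$ by looping a
hypothetical realization many times, with one Eilenberg--Moore spectral
sequence for each looping. Kuhn \cite{Kuhn08} obtained a sharper result
from the Arone--Goodwillie spectral sequence for $\Sigma^\infty\Omega^n$,
and B\"uscher, Hebestreit, R\"ondigs and Stelzer \cite{BHRS} developed that
method at odd primes. The conjecture itself was settled for all primes by
Gaudens and Schwartz \cite{GS}. Their argument concerns infinite modules, as
do the later results in \cite{CGPS} and \cite{Powell}.

This note gives a short proof of the main theorem of \cite{BHRS}, with a
better bound. Let $p$ be odd, let $k\geq 0$, and let $t$ generate
$H^2(B\Z/p)$. Write $\Phi(k,k+2)$ for the subquotient of $H^\ast(B\Z/p)$
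with basis $t^{p^k},t^{p^{k+1}},t^{p^{k+2}}$. Desuspension classes are
recalled in Definition~\ref{def:des}.

\begin{Theorem}\label{thm:main}
  Let $M$ be an unstable $\Ap$-module of finite type which is concentrated
  in degrees $[\ell,m]$ and has a desuspension class of even origin. If
  $M\otimes\Phi(k,k+2)$ is isomorphic, as an $\Ap$-module, to the reduced
  cohomology of a topological space, then
  \[ p^k\leq 2m. \]
  In particular, $2p^k\leq (p^2-1)m+p(m-\ell)$.
\end{Theorem}

The last inequality is the one proved in \cite{BHRS}. It follows from the
first because $p^2-1\geq 4$. The proof in \cite{BHRS} rests on the
multiplicative structure and the differentials of the Arone--Goodwillie
spectral sequence, on the cohomology of free algebras over the little cubes
operad, and on dual Dyer--Lashof and Browder operations with their Nishida
relations. None of this is needed here. The iterated loop space is replaced
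by the fibre of a single map of spectra, which records the diagonal
$X\to X^{\wedge p}$ and a finite part of its cyclic symmetry. The tools are
Steenrod's construction of the reduced powers, the Cartan formula and the
Adem relations.

The shape of the final contradiction is not new. One finds a class $\delta$
on which a composite of two reduced powers is nonzero, although an Adem
relation and the gaps force it to vanish. This idea is due to Schwartz
\cite{Schwartz}, and we follow its presentation in \cite{Kuhn08}. The
composite $\stp^{p^k}\stp^{(p-1)p^k}$, the way of decomposing it, and the
device of suspending first all appear in \cite{BHRS}. Our contribution is
the place where $\delta$ is found. The underlying structure is classical:
for a finite complex it is dual to the $H_\infty$ multiplication on the
Spanier--Whitehead dual \cite{BMMS}, and Proposition~\ref{prop:fibre} is in
the spirit of the description of reduced powers through cyclic products
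\cite{Nakaoka}. For the use of the symmetric diagonal in recognizing
suspension spectra, see \cite{Klein} and \cite{Nervo}.

Section~\ref{sec:tower} introduces a tower of spectra under $X$ and computes
its cohomology. Section~\ref{sec:operations} contains the two facts about
Steenrod operations which will be played against each other, and
Section~\ref{sec:nonrealization} proves Theorem~\ref{thm:main}.

\subsection{Notation and conventions}

Throughout, $p$ is an odd prime. Cohomology and cochains are reduced and
have coefficients in $\FF_p$. Spaces are pointed cell complexes, which is no
restriction by cellular approximation, and they are identified with their
suspension spectra. Function spectra $F(-,-)$, fibres, orbits and fixed
points are taken in the homotopical sense. Suspension isomorphisms are
omitted from formulas. An $\Ap$-module is unstable if
$\beta^\epsilon\stp^i y=0$ whenever $\epsilon\in\{0,1\}$ and
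$2i+\epsilon>|y|$.

\section{The diagonal tower}\label{sec:tower}

Let $G$ be cyclic of order $p$ with generator $\tau$, and put
$N=1+\tau+\dots+\tau^{p-1}$. Give $S^\infty$ its standard free $G$-cell
structure, with one orbit of cells in each dimension. Its cellular chain
complex $W$ is free over $\FF_p[G]$ on generators $e_0,e_1,\dotsc$. The
boundary of $e_s$ is $(\tau-1)e_{s-1}$ for odd $s$, and $Ne_{s-1}$ for even
$s>0$. Write $K_j$ for the $j$-skeleton and $W_j\subset W$ for its chain
complex. We grade cohomologically, so that $e_s$ has degree $-s$.

Let $X$ be a space whose cohomology $A=H^\ast(X)$ is finite-dimensional, and
let $\Delta\colon X\to X^{\wedge p}$ be its diagonal. The group $G$ permutes
the factors of $X^{\wedge p}$. The equivariant Eilenberg--Zilber theorem
provides a $G$-equivariant chain map
\[ \phi\colon W\otimes C^\ast(X)^{\otimes p}\longrightarrow
   C^\ast(X^{\wedge p}) \]
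which is the cross product on $e_0\otimes C^\ast(X)^{\otimes p}$. If
$y\in A$ is represented by a cocycle $c$, let $D_s(y)\in A$ be the class of
$\Delta^\ast\phi(e_s\otimes c^{\otimes p})$. The reduced powers are
constructed from these classes, and the following statement is part of that
construction; see \cite[Chapter~VII]{SE} or \cite[\S\S2,\,5,\,7,\,8]{May}.

\begin{Theorem}[Steenrod]\label{thm:steenrod}
  If $s=(|y|-2i)(p-1)-\epsilon$ with $i\geq 0$ and $\epsilon\in\{0,1\}$,
  then $D_s(y)$ equals $\beta^\epsilon\stp^i y$ up to a unit of $\FF_p$.
  For all other $s$ it is zero.
\end{Theorem}

For $j\geq 0$ consider the spectrum of $G$-maps
\[ E_j=F_G\bigl((K_j)_+,\Sigma^\infty X^{\wedge p}\bigr), \]
and put $E_{-1}=\ast$. Since $K_j/K_{j-1}=G_+\wedge S^j$, restriction gives
fibre sequences
\begin{equation}\label{eq:tower}
  \Sigma^{-j}X^{\wedge p}\xrightarrow{\ \kappa_j\ }E_j\longrightarrow E_{j-1}.
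\end{equation}
The diagonal is $G$-invariant. Hence it defines maps
$\Delta_j\colon X\to E_j$, constant in the variable $K_j$ and compatible
with restriction.

\begin{Lemma}\label{lem:model}
  There are isomorphisms
  $H^\ast(E_j)\cong H^\ast(W_j\otimes_G A^{\otimes p})$ under which the long
  exact sequence of~\eqref{eq:tower} becomes that of the inclusion
  $W_{j-1}\otimes_G A^{\otimes p}\subset W_j\otimes_G A^{\otimes p}$.
  Moreover,
  \[ \Delta_j^\ast(e_0\otimes y_1\otimes\dots\otimes y_p)=y_1\cdots y_p
     \quad\text{and}\quad
     \Delta_j^\ast(e_s\otimes y^{\otimes p})=D_s(y)\quad(s\leq j). \]
\end{Lemma}

\begin{proof}
  Let $H$ be the mod $p$ Eilenberg--MacLane spectrum. For a finite free
  $G$-complex $K$ and a spectrum $Z$ with $G$-action, evaluation defines a
  natural map
  \[ K_+\wedge_G F(Z,H)\longrightarrow F\bigl(F_G(K_+,Z),H\bigr). \]
  It is an equivalence for $K=G$, and so for all $K$ by induction over the
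  cells. Thus $W_j\otimes_G C^\ast(X^{\wedge p})$ models the cochains of
  $E_j$, compatibly as $j$ varies. By naturality in $Z$, the map
  $\Delta_j^\ast$ is modelled by $\varepsilon\otimes\Delta^\ast$, where
  $\varepsilon$ is the augmentation of $W$.

  Embed $A$ linearly in $C^\ast(X)$ by choosing representing cocycles, and
  let $e\mapsto\sum e'\otimes e''$ be the standard equivariant counital
  diagonal of $W$. The chain map
  \[ W_j\otimes_G A^{\otimes p}\longrightarrow
     W_j\otimes_G C^\ast(X^{\wedge p}),\qquad
     e\otimes w\longmapsto\sum e'\otimes\phi(e''\otimes w) \]
  respects the skeletal filtration. On each filtration quotient it induces
  the K\"unneth isomorphism, so it is a quasi-isomorphism. Its composite
  with $\varepsilon\otimes\Delta^\ast$ is $\Delta^\ast\phi$, which gives the
  two formulas.
\end{proof}

In particular, $\kappa_j^\ast$ sends the class of a cycle
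$\sum_{s\leq j}e_s\otimes w_s$ to $w_j$.

\begin{Lemma}\label{lem:span}
  For even $r\geq 2$, the group $H^\ast(E_{r-1})$ is spanned by the classes
  \[ e_0\otimes w,\qquad e_s\otimes y^{\otimes p},\qquad e_{r-1}\otimes Nw, \]
  where $w\in A^{\otimes p}$ and $y\in A$ are homogeneous and $0\leq s<r$.
\end{Lemma}

\begin{proof}
  A homogeneous basis of $A$ decomposes $A^{\otimes p}$ into trivial
  $\FF_p[G]$-modules $\FF_p\cdot y^{\otimes p}$ and a free module $L$. The
  trivial summands contribute the classes $e_s\otimes y^{\otimes p}$. The
  complex $W_{r-1}\otimes_G L$ is exact except at its two ends. Since $r-1$
  is odd, its cycles at the end $s=r-1$ are
  $e_{r-1}\otimes L^G=e_{r-1}\otimes NL$.
\end{proof}

\section{Operations}\label{sec:operations}

Suppose now that $X$ is a suspension and that $\Sigma^{-n}A$ is unstable for
some $n\geq 1$. Put $r=n(p-1)$, an even number, and let $Y$ be the fibre of
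$\Delta_{r-1}$. Since $\Delta_r$ lifts $\Delta_{r-1}$, there is a map of
fibre sequences
\[ \xymatrix@C=2.6em{
  \Sigma^{-1}E_{r-1}\ar[r]\ar@{=}[d] & Y\ar[r]^-{f}\ar[d]^{g} &
  X\ar[r]^-{\Delta_{r-1}}\ar[d]^{\Delta_r} & E_{r-1}\ar@{=}[d] \\
  \Sigma^{-1}E_{r-1}\ar[r] & \Sigma^{-r}X^{\wedge p}\ar[r]^-{\kappa_r} &
  E_r\ar[r] & E_{r-1}.
} \]
Let $\partial\colon H^\ast(Y)\to H^{\ast+1}(E_{r-1})$ be induced by the
first map of the upper row, and put $\rho=\kappa_{r-1}^\ast\partial$. We
obtain homomorphisms
\[ A^{\otimes p}\xrightarrow{\ g^\ast\ }H^\ast(Y)
   \xrightarrow{\ \rho\ }A^{\otimes p} \]
of degrees $-r$ and $r$. Both come from maps of spectra, so both commute
with the reduced powers.

\begin{Proposition}\label{prop:fibre}
  In this situation the following hold.
  \begin{enumerate}
  \item\label{item:exact} The sequence
    $0\to A\xrightarrow{f^\ast}H^\ast(Y)\xrightarrow{\partial}
    H^{\ast+1}(E_{r-1})\to 0$ is exact.
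  \item\label{item:norm} $\rho g^\ast(w)=\pm Nw$ for every homogeneous
    $w\in A^{\otimes p}$.
  \item\label{item:top} If $y\in A$ has degree $n+2i$, then
    $g^\ast(y^{\otimes p})$ equals $f^\ast(\stp^i y)$ up to a unit.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  For part~\ref{item:exact} we check that $\Delta_{r-1}^\ast$ vanishes on
  the classes of Lemma~\ref{lem:span}. It sends $e_0\otimes w$ to a sum of
  cup products, and these vanish in a suspension. The cycle
  $e_{r-1}\otimes Nw$ is the boundary of $e_r\otimes w$, so its class is
  zero in $H^\ast(E_r)$, through which $\Delta_{r-1}^\ast$ factors. Finally,
  $e_s\otimes y^{\otimes p}$ is sent to $D_s(y)$. If
  $s=(|y|-2i)(p-1)-\epsilon$ is less than $n(p-1)$, then
  $2i+\epsilon>|y|-n$. So $D_s(y)=0$ for all $s<r$, by
  Theorem~\ref{thm:steenrod} and the instability of $\Sigma^{-n}A$.

  The left square shows that $\partial g^\ast$ is the connecting
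  homomorphism of the lower row. By Lemma~\ref{lem:model} it sends $w$ to
  $\pm e_{r-1}\otimes Nw$, which proves part~\ref{item:norm}. The middle
  square gives
  \[ g^\ast(y^{\otimes p})=g^\ast\kappa_r^\ast(e_r\otimes y^{\otimes p})
     =f^\ast\Delta_r^\ast(e_r\otimes y^{\otimes p})=f^\ast D_r(y), \]
  and part~\ref{item:top} follows from Theorem~\ref{thm:steenrod}.
\end{proof}

The second fact is purely algebraic. It is a version of the decomposition
argument of \cite{Schwartz} and \cite{BHRS}. From now on
$q=2(p-1)p^k$ denotes the degree of $\stp^{p^k}$.

\begin{Lemma}\label{lem:gap}
  Let $I$ be an interval of integers with $\max I-\min I<q-q/p$. Then
  $\stp^{p^k}\stp^{(p-1)p^k}$ acts trivially on every $\Ap$-module $B$ which
  is concentrated in degrees $\bigcup_{j\in\Z}(I+jq)$.
\end{Lemma}

\begin{proof}
  Let $B_j$ be the part of $B$ in degrees $I+jq$. An operation of degree at
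  most $q/p$ maps $B_j$ to itself, and $\stp^{p^k}$ maps $B_j$ to $B_{j+1}$.
  Consider the Adem relation
  \[ \stp^{p^k}\stp^{(p-1)p^k}=\sum_{0\leq u\leq p^{k-1}}
     c_u\,\stp^{p^{k+1}-u}\stp^u,
     \qquad c_0=-\binom{(p-1)^2p^k-1}{p^k}. \]
  The digit of $p^k$ in the $p$-adic expansion of
  $(p-1)^2p^k-1=(p-2)p^{k+1}+(p^k-1)$ is zero, so $c_0=0$ by Lucas' theorem.

  Let $u>0$. A reduced power $\stp^s$ is decomposable unless $s$ is a power
  of $p$ \cite[Chapter~VI, \S2]{SE}. Hence $\stp^{p^{k+1}-u}$ is a linear
  combination of words in $\stp^1,\stp^p,\dots,\stp^{p^k}$. These words have
  degree less than $pq$, so each contains $\stp^{p^k}$ at most $p-1$ times.
  Their other letters, and also $\stp^u$, preserve every $B_j$. The right
  hand side of the relation therefore maps $B_j$ into
  $B_j\oplus\dots\oplus B_{j+p-1}$. The left hand side has degree $pq$ and
  maps $B_j$ into $B_{j+p}$. So both sides act as zero.
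\end{proof}

\section{Nonrealization results}\label{sec:nonrealization}

Abbreviate $\Phi=\Phi(k,k+2)$ and $t_v=t^{p^{k+v}}$ for $v=0,1,2$. The
degrees of $t_0$, $t_1$ and $t_2$ are
\[ 2p^k,\qquad 2p^k+q,\qquad 2p^k+(p+1)q. \]
The Bockstein is trivial on $\Phi$, and the only nonzero values of reduced
powers of positive degree on this basis are $\stp^{p^k}t_0=t_1$ and
$\stp^{p^{k+1}}t_1=t_2$.

\begin{Definition}[\cite{BHRS}]\label{def:des}
  The \emph{desuspension index} of a nonzero unstable module $M$ is the
  largest $n$ for which $\Sigma^{-n}M$ is unstable. A \emph{desuspension
  class of even origin} is then an element $x\in M$ of degree $n+2i$ with
  $\stp^i x\neq 0$.
\end{Definition}

To prove the theorem, we lift the $p$-th tensor power of $x\otimes t_0$ to a
class $\delta\in H^\ast(Y)$. The operation $\stp^{(p-1)p^k}$ turns that
tensor power into a norm, and this places $\stp^{(p-1)p^k}\delta$ in the
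image of $g^\ast$. There $\stp^{p^k}$ can be evaluated by the Cartan formula,
and the result contradicts Lemma~\ref{lem:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $H^\ast(X)\cong M\otimes\Phi$ and $p^k>2m$. Let $n$ be the
  desuspension index of $M$, and choose $x$ of degree $n+2i$ with
  $\stp^i x\neq 0$. Replace $X$, $M$ and $x$ by their $(m+1)$-fold
  suspensions. This changes $n$ to $n+m+1$ and $m$ to $2m+1$, and it leaves
  $i$ alone. With the new values of $n$ and $m$, the space $X$ is a
  suspension, $M$ is concentrated in degrees $[n,m]$, and
  \begin{equation}\label{eq:numbers}
    1\leq n\leq n+2pi\leq m<2n,\qquad m\leq p^k.
  \end{equation}
  Here $n+2pi$ is the degree of $\stp^i x$. For $A=M\otimes\Phi$ the module
  $\Sigma^{-n}A=\Sigma^{-n}M\otimes\Phi$ is unstable, being a tensor product
  of unstable modules. So Proposition~\ref{prop:fibre} applies, with
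  $r=n(p-1)$.

  Put $I_j=2p^k+jq+[n,pm-1]$. By~\eqref{eq:numbers}, and because $p\geq 3$,
  \begin{equation}\label{eq:width}
    pm-1-n<\bigl(p-\tfrac12\bigr)p^k<\bigl(2p-4+\tfrac2p\bigr)p^k=q-q/p.
  \end{equation}
  In particular the intervals $I_j$ are disjoint.

  \begin{Lemma}\label{lem:degrees}
    The module $H^\ast(Y)$ is concentrated in degrees $\bigcup_j I_j$, and
    $\rho$ is injective in degree $d=2p^k+pq+n+2pi$.
  \end{Lemma}

  \begin{proof}
    We use the exact sequence of Proposition~\ref{prop:fibre}. The module
    $A$ lies in degrees $I_0\cup I_1\cup I_{p+1}$. Let $w\in A^{\otimes p}$
    be a nonzero tensor of homogeneous elements, with $\nu_1$ factors in
    $M\otimes t_1$ and $\nu_2$ factors in $M\otimes t_2$. Then
    \[ |w|=2p^k+jq+u,\quad\text{where}\quad j=1+\nu_1+(p+1)\nu_2
       \quad\text{and}\quad pn\leq u\leq pm. \]
    For $0\leq s<r$, the element $e_s\otimes w$ contributes to $H^\ast(Y)$
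    only in degree $|w|-s-1$. This degree lies in $I_j$, because $pn-r=n$.
    The first assertion follows.

    By~\eqref{eq:numbers} we have $d\in I_p$. So $A$ vanishes in degree $d$,
    and $\partial$ is injective there. Consider which classes of
    Lemma~\ref{lem:span} can lie in $H^{d+1}(E_{r-1})$. The classes
    $e_s\otimes y^{\otimes p}$ cannot, since for them $j$ is one of $1$,
    $p+1$ and $p^2+p+1$. A class $e_0\otimes w$ would need $j=p$ and
    $u-1=n+2pi$, whereas $u-1\geq pn-1\geq 2n>n+2pi$. Thus every element of
    $H^{d+1}(E_{r-1})$ has the form $e_{r-1}\otimes Nw$. As
    $\kappa_{r-1}^\ast$ sends this element to $Nw$, it is injective on
    $H^{d+1}(E_{r-1})$.
  \end{proof}

  Let $a=x\otimes t_0$ and $b=x\otimes t_1$. We need three consequences of
  the Cartan formula:
  \begin{subequations}
  \begin{align}
    \stp^{(p-1)p^k}(a^{\otimes p})&=N\bigl(a\otimes b^{\otimes(p-1)}\bigr),
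      \label{eq:first}\\
    \stp^{p^k}\bigl(a\otimes b^{\otimes(p-1)}\bigr)&=b^{\otimes p},
      \label{eq:second}\\
    \stp^{i+p^{k+1}}b&=\stp^i x\otimes t_2.\label{eq:third}
  \end{align}
  \end{subequations}
  For the first two, write
  $A^{\otimes p}=M^{\otimes p}\otimes\Phi^{\otimes p}$. The degrees occurring
  in $\Phi^{\otimes p}$ are congruent modulo $q$. Those occurring in
  $M^{\otimes p}$ differ by at most $p(m-n)$, which is less than $q$
  by~\eqref{eq:width}. Hence a reduced power whose degree is a multiple of
  $q$ acts through the factor $\Phi^{\otimes p}$ alone. In that factor
  $\stp^{(p-1)p^k}(t_0^{\otimes p})$ is the sum of the $p$ cyclic
  permutations of $t_0\otimes t_1^{\otimes(p-1)}$, and $\stp^{p^k}$ maps the
  latter tensor to $t_1^{\otimes p}$. No signs arise, because $\tau$ fixes
  $x^{\otimes p}$. In~\eqref{eq:third} the only other possible term is
  $\stp^{i+p^{k+1}}x\otimes t_1$, and it vanishes by the instability of
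  $\Sigma^{-n}M$.

  Since $\partial$ is surjective, there is a class $\delta\in H^\ast(Y)$ with
  $\partial\delta=e_{r-1}\otimes a^{\otimes p}$, so that
  $\rho(\delta)=a^{\otimes p}$. By~\eqref{eq:first} and
  part~\ref{item:norm} of Proposition~\ref{prop:fibre},
  \[ \rho\bigl(\stp^{(p-1)p^k}\delta\bigr)
     =N\bigl(a\otimes b^{\otimes(p-1)}\bigr)
     =\pm\rho\, g^\ast\bigl(a\otimes b^{\otimes(p-1)}\bigr). \]
  The two classes to which $\rho$ is applied have degree
  $2p^k+pq+p|x|-r=d$. So Lemma~\ref{lem:degrees} gives
  \[ \stp^{(p-1)p^k}\delta=\pm g^\ast\bigl(a\otimes b^{\otimes(p-1)}\bigr), \]
  and~\eqref{eq:second} then gives
  \[ \stp^{p^k}\stp^{(p-1)p^k}\delta=\pm g^\ast(b^{\otimes p}). \]
  The degree of $b$ is $n+2(i+p^{k+1})$. By part~\ref{item:top} of
  Proposition~\ref{prop:fibre} and~\eqref{eq:third}, the right hand side
  equals $f^\ast(\stp^i x\otimes t_2)$ up to a unit. It is nonzero, because
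  $f^\ast$ is injective.

  On the other hand, Lemma~\ref{lem:degrees} and~\eqref{eq:width} show that
  $H^\ast(Y)$ satisfies the hypothesis of Lemma~\ref{lem:gap}. Therefore
  $\stp^{p^k}\stp^{(p-1)p^k}\delta=0$, a contradiction.
\end{proof}

Like \cite{BHRS}, this note does not treat modules without a desuspension
class of even origin. For such a module the first operation $D_s$ that acts
nontrivially has odd index. If the tower is cut just below that index, the
norm in Proposition~\ref{prop:fibre} is replaced by $\tau^{-1}-1$, and the
computation above no longer leads to a contradiction.

\end{document}
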